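# Specific-heat contours of Roskilde systems: a quantitative law for their slope and counterexamples to the sign rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bailey *et al.* argued that in Roskilde liquids the configurational specific heat $C_V$ and the scaling exponent $\gamma$ vary in opposite directions along configurational adiabats. The sign of $d\gamma/d\rho$ would then decide whether $C_V$-contours are steeper or flatter than adiabats. We show that this rule can fail however close the virial potential-energy correlation coefficient $R$ is to unity, and we derive a law that replaces it in dense systems at low temperature. For one-dimensional nearest-neighbor fluids, and for the fcc crystal with steep interactions, the slope of the $C_V$-contours is an explicit function of $\gamma$ and its first *two* density derivatives. The Lennard-Jones chain obeys the rule for $12<\gamma<61/4$ and violates it for $61/4<\gamma<19$, although $R\to1$. For a class of repulsive chains we prove a modified rule, for the product $\gamma C_V$, at all densities and temperatures. In three dimensions we prove that the weakly coupled Yukawa fluid reverses the original rule. The standard expansion for long-range forces gives a reversal also for dense soft-sphere liquids with a weak Gaussian tail.

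## I. Introduction

In many liquids the constant-volume equilibrium fluctuations of the virial $W$ closely follow those of the potential energy $U$ [1]. These Roskilde liquids have isomorphs, curves in the phase diagram on which reduced structure and dynamics hardly change [2]. The strength and the slope of the correlation are

$$
R=\frac{\langle\Delta U\Delta W\rangle}{\sqrt{\langle(\Delta U)^2\rangle\langle(\Delta W)^2\rangle}},\qquad
\gamma=\frac{\langle\Delta U\Delta W\rangle}{\langle(\Delta U)^2\rangle}=\left(\frac{\partial\ln T}{\partial\ln\rho}\right)_s, \tag{1}
$$

and the customary requirement is $R>0.9$. Throughout, $k_B=1$, $\beta=1/T$, and $s$ and $c_V$ are the excess entropy and specific heat per particle. Curves of constant $s$ are called adiabats, and

$$D=\frac{\partial}{\partial\ln\rho}+\gamma\frac{\partial}{\partial\ln T}$$

is the derivative along them. For an inverse power law (IPL) $r^{-n}$ in $d$ dimensions, $R=1$ and $\gamma=n/d$.

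In the original isomorph theory $c_V$ is constant on adiabats and $\gamma$ depends only on density [2,3]. Bailey *et al.* [4] studied the deviations from this picture. They derived the exact relation

$$
D\ln c_V=-\left(\frac{\partial\gamma}{\partial\ln T}\right)_\rho, \tag{2}
$$

and estimated its right side using the effective exponent of the pair potential $v$,

$$
n^{(2)}(r)=-\frac{rv'''(r)}{v''(r)}-2 . \tag{3}
$$

They assumed that $\gamma$ equals $n^{(2)}/d$ at a single distance $\Lambda(s)\rho^{-1/d}$, with $\Lambda$ decreasing slowly on heating. This gives

$$
0<q\ll1,\qquad q\equiv\frac{(\partial\gamma/\partial\ln T)_\rho}{D\gamma}. \tag{4}
$$

We call the statement $q>0$ the *sign rule*. When $c_V$ decreases on heating, it implies the main conclusion of Ref. [4]: $C_V$-contours are flatter than adiabats where $\gamma$ increases with density, and steeper where it decreases. The rule was proposed for liquids with a repulsive core and sufficiently large $R$, and was supported by simulations of five potentials away from extrema of $\gamma$. The one violation reported, the Gaussian core model, has a bounded potential and $R<0.2$.

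Later work has left the rule open. Bøhling *et al.* [5] tested the single-distance estimate by simulation. Schrøder and Dyre [6] generalized isomorph theory so that it predicts $c_V$ along an adiabat, but they take $(\partial\gamma/\partial T)_\rho$ at a reference point as input. Maimbourg *et al.* [7] obtained $\gamma$ exactly for dilute gases and for $d\to\infty$. There it depends only on $T$, so $q=1/\gamma$. For the strongly coupled Yukawa fluid, a Roskilde liquid [8], an approximate equation of state gives $q=0$ [9]. We know of no controlled calculation of $q$ for a dense system in low dimension, and of no counterexample within the rule's intended domain.

This paper gives both. Section II collects some exact identities. Section III derives the value of $q$ and the slope of the $C_V$-contours at low temperature. Section IV proves a sign rule valid at all state points of a class of one-dimensional fluids. Section V presents two three-dimensional fluids with $q<0$. Sections VI and VII contain the discussion and conclusion. All results are analytical.

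## II. Thermodynamic derivatives of $\gamma$

### A. Variation of $c_V$ and $\gamma c_V$ on adiabats

By definition, $\partial s/\partial\ln T=c_V$ and $\partial s/\partial\ln\rho=-\gamma c_V$. Equating the mixed derivatives gives Eq. (2). The slope $\gamma_{C_V}=(\partial\ln T/\partial\ln\rho)_{c_V}$ of a $C_V$-contour therefore obeys

$$
\gamma_{C_V}-\gamma=\frac{(\partial\gamma/\partial\ln T)_\rho}{(\partial\ln c_V/\partial\ln T)_\rho}. \tag{5}
$$

In $D(\gamma c_V)=c_VD\gamma+\gamma Dc_V$ the temperature derivatives of $\gamma$ cancel, leaving

$$
D(\gamma c_V)=c_V\left(\frac{\partial\gamma}{\partial\ln\rho}\right)_T . \tag{6}
$$

### B. $\gamma$ as an average of $n^{(2)}$

The virial is $W=d^{-1}\sum w(r_{ij})$, where $w=-rv'$ and the sum is over interacting pairs. Equation (3) is equivalent to

$$
w''=n^{(2)}v''. \tag{7}
$$

A function $F$ with $F\to0$ and $rF'\to0$ at infinity satisfies $F(r_{ij})=\int(r-r_{ij})_+F''(r)\,dr$, where $x_+=\max(x,0)$. Using this for $v$ and $w$ in Eq. (1) gives

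$$
\gamma=\frac1d\int K(r)\,n^{(2)}(r)\,dr,\qquad
K(r)=v''(r)\frac{\big\langle\Delta U\sum(r-r_{ij})_+\big\rangle}{\langle(\Delta U)^2\rangle}, \tag{8}
$$

with $\int K\,dr=1$. The argument for Eq. (4) amounts to replacing $K$ by a delta function that moves inward on heating. This suggests two ways in which the rule might fail: $K$ may broaden, or it may move outward.

## III. Slope of the $C_V$-contours at low temperature

### A. The one-dimensional fluid

Consider particles on a line with nearest-neighbor interactions. We take $v$ to be smooth, to diverge like an inverse power at some $r_0\ge0$, and to vanish at infinity, with derivatives that behave accordingly. At pressure $P>0$ the gaps between neighbors are independent [10]. Their distribution and the Gibbs free energy per particle are

$$
p(r)=e^{\beta[g-v(r)-Pr]},\qquad g=-T\ln\int e^{-\beta[v(r)+Pr]}dr . \tag{9}
$$

In one dimension, angle brackets will denote averages over $p$. The mean gap is $a=1/\rho$.

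In the thermodynamic limit, constant-volume covariances are obtained by removing the linear regression on $r$ [11]. Let $u$ be the residual of $v$ after regression on $\{1,r\}$, and let $\epsilon$ be the residual of $w$ after regression on $\{1,r,v\}$. Then

$$
c_V=\beta^2\langle u^2\rangle,\qquad
\gamma=\frac{\langle uw\rangle}{\langle u^2\rangle},\qquad
R^{-2}-1=\frac{\langle\epsilon^2\rangle}{\gamma^2\langle u^2\rangle}. \tag{10}
$$

### B. A drift-diffusion law for $\gamma$

Fix a density at which $v'(a)<0$, $v''(a)>0$, and the tangent to $v$ at $a$ lies strictly below $v$ elsewhere. Define

$$
\nu(\rho)=n^{(2)}(a),\qquad \theta=\frac{T}{a^2v''(a)}, \tag{11}
$$

and let a dot denote $\partial/\partial\ln\rho$ at fixed $T$. Then $\dot\theta=-\nu\theta$. Appendix A shows that

$$
s=\tfrac12\ln\theta+\text{const}-2\theta B(\rho)+O(T^2), \tag{12}
$$

$$
B=\tfrac1{24}\left[(\nu+2)(\nu+5)+3\dot\nu\right], \tag{13}
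$$

and that the expansion may be differentiated term by term. Thus $\dot s=-\nu c_V-2\theta\dot B+O(T^2)$, and

$$
c_V=\tfrac12-2\theta B+O(T^2),\qquad \gamma=\nu+4\theta\dot B+O(T^2). \tag{14}
$$

The correlation becomes perfect in this limit. By Eq. (7), $w-\nu v$ differs from a linear function by $O(|r-a|^3)$ near $a$. Regression minimizes the mean-square residual, so $\langle\epsilon^2\rangle=O(T^3)$, whereas $\langle u^2\rangle\simeq T^2/2$. Hence $R=1-O(T)$ whenever $\nu>0$.

Differentiating Eq. (14) with respect to $\ln T$, and using $\gamma=\nu+O(T)$, gives

$$
\boxed{\left(\frac{\partial\gamma}{\partial\ln T}\right)_\rho=-D\ln c_V=\frac{\theta}{6}\Big[(2\gamma+7)\dot\gamma+3\ddot\gamma\Big]+O(T^2).} \tag{15}
$$

For $B\neq0$, Eq. (5) tends to $-\dot B/B$, so

$$
\boxed{\gamma_{C_V}=\gamma-\frac{(2\gamma+7)\dot\gamma+3\ddot\gamma}{(\gamma+2)(\gamma+5)+3\dot\gamma}+O(T).} \tag{16}
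$$

These are the central results of the paper. They contain no adjustable parameter, and in Eq. (16) the potential enters only through $\gamma(\rho)$. The difference between the two slopes stays finite as $R\to1$.

Equation (15) is a drift-diffusion equation for $\gamma$. The drift term, proportional to $\dot\gamma$, has the sign predicted in Ref. [4]. The diffusion term is absent from the single-distance estimate, but it is of the same order in $T$. Since $D\gamma=\dot\nu+O(T)$, the sign rule holds at low temperature if

$$2\nu+7+3\ddot\nu/\dot\nu>0,$$

and fails if the inequality is reversed.

### C. Lennard-Jones and related potentials

Let $v$ be a combination of $r^{-n}$ and $r^{-m}$ with $n>m$. Then $h=a^2v''(a)$ is a combination of $\rho^n$ and $\rho^m$, like the scaling function of Ref. [3], so $\ddot h=(n+m)\dot h-nmh$. With $\nu=\dot h/h$ this gives

$$
\dot\nu=-(\nu-n)(\nu-m),\qquad \ddot\nu=(n+m-2\nu)\dot\nu , \tag{17}
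$$

and Eq. (15) becomes

$$
q=\frac\theta6\,\big[3(n+m)+7-4\nu\big]+O(T^2). \tag{18}
$$

For the repulsive sum $r^{-n}+r^{-m}$, $\nu$ covers the interval $(m,n)$. The rule therefore holds at low temperature for every density if and only if $n\le3m+7$. This includes the repulsive 12-6 potential.

For the Lennard-Jones (LJ) potential $4(r^{-12}-r^{-6})$, the conditions of Sec. III B hold for all $a<2^{1/6}$. In this range $\nu=6(52-7a^6)/(26-7a^6)$ increases with $a$ from 12 to 19, and $q\simeq\theta(61-4\nu)/6$. The rule thus holds for $\nu<61/4$ and fails for

$$
\frac{61}{4}<\nu<19,\qquad\text{that is,}\qquad \frac{338}{259}<\rho^{-6}<2 . \tag{19}
$$

This window, roughly $0.89<\rho<0.96$, contains the ordinary low-pressure condensed states. It is far from any extremum of $\gamma$, since $\dot\nu<-30$ throughout. Equation (16) gives

$$
\lim_{T\to0}(\gamma_{C_V}-\gamma)=\frac{(\nu-6)(\nu-12)(61-4\nu)}{61\nu-2\nu^2-206}, \tag{20}
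$$

where the denominator is positive for $12\le\nu\le19$. At $\rho^{-6}=13/7$, for example, $\gamma\to18$, $D\gamma\to-72$ and $\gamma_{C_V}\to900/61\approx14.75$. The sign rule would require $\gamma_{C_V}>18$.

### D. The three-dimensional close-packed crystal

A law of the same form holds for the fcc crystal with steep nearest-neighbor interactions, $v(r)=\phi(\eta^{-1}\ln r)$ with $\eta\to0$. Here $a$ is the neighbor distance, $\nu=n^{(2)}(a)/3$, and $\theta$ is still given by Eq. (11). Appendix B shows that, to leading order in $\eta$, $s/3$ has the form (12) with

$$
B=\tfrac9{16}\left(\alpha\nu^2+\dot\nu\right),\qquad \alpha>0.52 . \tag{21}
$$

The constant $\alpha$ depends only on the lattice. To leading order in $T$ and $\eta$, the steps of Sec. III B give

$$
\left(\frac{\partial\gamma}{\partial\ln T}\right)_\rho\simeq\frac{9\theta}{4}\left(2\alpha\gamma\dot\gamma+\ddot\gamma\right),\qquad
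\gamma_{C_V}\simeq\gamma-\frac{2\alpha\gamma\dot\gamma+\ddot\gamma}{\alpha\gamma^2+\dot\gamma}. \tag{22}
$$

By choice of $\phi$, $\ddot\gamma$ can be prescribed independently of $\gamma$ and $\dot\gamma$, so both signs of $q$ occur here too.

For generalized LJ potentials with $n,m\to\infty$ at fixed ratio, Eq. (17) holds with $n/3$ and $m/3$ in place of $n$ and $m$. Positive pressure means $3\gamma<n+m$ to leading order, and then

$$
q\simeq\frac{9\theta}{4}\left[(2\alpha-1)\gamma+\left(\frac{n+m}{3}-\gamma\right)\right]>0 . \tag{23}
$$

For these potentials the rule therefore survives down to zero pressure, because $\alpha>1/2$. The corresponding constant for the chain, read off from Eq. (13), is $1/3$.

## IV. A sign rule valid at all densities and temperatures

We return to one dimension, with no restriction on $T$, $\rho$ or $R$. Suppose that $n^{(2)}$ is positive and strictly monotonic, and that for all $r$

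$$
v'<0,\qquad v''>0,\qquad v'''\le0,\qquad 2v'v'''<3(v'')^2 . \tag{24}
$$

Two prototypes of Ref. [4] belong to this class. For the shifted potential $(r-r_0)^{-n}$ with $r_0>0$ and $n>1$, we have $v'v'''/(v'')^2=(n+2)/(n+1)<3/2$. For $r^{-12}+r^{-6}$, with $y=r^{-6}$, the last condition reads $1456y^2+952y+112<2028y^2+1092y+147$.

We differentiate $\gamma$ with respect to $P$ at fixed $T$. In Eq. (10), $w$ may be replaced by its residual on $\{1,r\}$, which is $\gamma u+\epsilon$. Both residuals change only by linear functions of $r$, to which they are orthogonal. Only the change of the weight $p$ contributes, and

$$
\left(\frac{\partial\gamma}{\partial P}\right)_T=-\beta\,\frac{\langle G\epsilon\rangle}{\langle u^2\rangle},\qquad G(r)=(r-a)\,u(r). \tag{25}
$$

Now $u'=v'-b$, where the regression slope $b$ is negative because $v$ is decreasing. Hence $u'>v'$ and $u'v'''\le v'v'''$. Since $G''/v''=r-a+2u'/v''$,

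$$
\frac{d}{dr}\frac{G''}{v''}=3-\frac{2u'v'''}{(v'')^2}\ge3-\frac{2v'v'''}{(v'')^2}>0 . \tag{26}
$$

Appendix C proves the following inequality. If $F''/v''$ and $G''/v''$ are both strictly increasing, and $F_\perp$ is the residual of $F$ on $\{1,r,v\}$, then $\langle GF_\perp\rangle>0$. By Eq. (7) it applies to $F=w$ or $F=-w$, with $F_\perp=\pm\epsilon$. Density increases with pressure, so Eqs. (6) and (25) give

$$
\boxed{\operatorname{sgn}D(\gamma c_V)=\operatorname{sgn}\left(\frac{\partial\gamma}{\partial\rho}\right)_T=\varsigma\quad\text{at every state point,}} \tag{27}
$$

where $\varsigma=+1$ if $n^{(2)}$ grows as $r$ decreases, and $\varsigma=-1$ otherwise. The potential thus fixes the direction in which the product $\gamma c_V$ varies along adiabats.

This proves part of Eq. (4). Appendix C also shows that $\epsilon''=v''(n^{(2)}-\gamma)$ vanishes somewhere, so $\gamma>0$. If $(\partial\gamma/\partial T)_\rho$ has the expected sign $\varsigma$, then both terms of $D\gamma$ have that sign, and

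$$0<q<1/\gamma .$$

The upper bound is the dilute-gas value.

## V. Three-dimensional fluids that reverse the rule

### A. The weakly coupled Yukawa fluid

The Yukawa potential $v=e^{-r}/r$ has a divergent repulsive core and a monotonic effective exponent, $n^{(2)}=1+r^3/(r^2+2r+2)$. Take $N$ particles in a periodic cube of side $L$, and put

$$x=\frac{4\pi\rho}{T},\qquad t=\sqrt{1+x},\qquad y_k=\frac{x}{k^2+1}.$$

We drop the configuration-independent part of $U$, which affects none of $s$, $\gamma$ and $R$. Let $Z_N$ be the excess partition function of the remainder. We let $N\to\infty$ at fixed $x$ and $L$, and then $L\to\infty$. In this limit

$$
-\frac{\ln Z_N}{L^3}\to\frac1{4\pi^2}\int_0^\infty k^2\left[\ln(1+y_k)-y_k\right]dk=-\frac{t^3-1-\frac32x}{12\pi}. \tag{28}
$$

This is the familiar Debye-Hückel free energy [12]. Appendix D proves that it may be differentiated any number of times, the derivatives being taken at fixed $N$ before the limits. To leading order,

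$$
s=-\frac{(t-1)^2(t+2)}{24\pi\rho},\qquad c_V=\frac{(t^2-1)^2}{16\pi\rho\,t}. \tag{29}
$$

Since $\rho s$ depends only on $\rho/T$, we have $\dot s=-s-c_V$, and therefore

$$
\gamma=1+\frac{s}{c_V}=\frac13+\frac{2}{3(1+t)^2}. \tag{30}
$$

This also depends only on $\rho/T$, so $D\gamma=(\gamma-1)\,\partial\gamma/\partial\ln T$. Consequently

$$
\left(\frac{\partial\gamma}{\partial\ln T}\right)_\rho=\frac{2(t-1)}{3t(t+1)^2}>0,\qquad
q=-\frac1{1-\gamma}\in\left(-2,-\tfrac32\right). \tag{31}
$$

Both $\gamma$ and $c_V$ decrease along adiabats. The ratio $q$ is neither positive nor small, for any $x>0$.

To find $R$, note that mode $k$ enters $\beta U$ with coefficient $y_k$, and $\beta W$ with coefficient $y_k[1+2/(k^2+1)]/3$. By Appendix D, covariances are averages over $k$ with weight proportional to $k^2/(k^2+t^2)^2$. Differentiating

$$\int_0^\infty\frac{k^2\,dk}{(k^2+t^2)(k^2+b^2)}=\frac{\pi}{2(t+b)}$$

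with respect to $t$ and $b$ shows that $(k^2+1)^{-1}$ and $(k^2+1)^{-2}$ have averages $(1+t)^{-2}$ and $(1+t)^{-3}$. The first average reproduces Eq. (30). Together they give

$$
R^{-2}=1+\frac{4t}{[(1+t)^2+2]^2}. \tag{32}
$$

Thus $R$ increases with $x$ from $3/\sqrt{10}\approx0.949$ to 1, and exceeds 0.99 for $x\ge24$. There are accordingly finite Yukawa systems with $R$ as close to unity as desired and $q<-1$.

The assumption of Ref. [4] that fails here is the inward motion. By Eq. (31), the distance at which $n^{(2)}=3\gamma$ increases on heating, as does the screening length $1/t$.

### B. Dense soft spheres with a weak tail

The reversal does not require weak coupling. Consider the purely repulsive potential

$$
v(r)=r^{-n}+\ell^{-3}\varphi(r/\ell),\qquad \varphi(r)=A(4\pi)^{-3/2}e^{-r^2/4}, \tag{33}
$$

with $n>3$ and Fourier transform $\hat\varphi(k)=Ae^{-k^2}$. We work in any compact region of the fluid phase of the IPL reference system, which may reach arbitrarily close to freezing. Reference quantities carry the subscript 0, and $\chi=(\partial\rho/\partial\mu_0)_T$, where $\mu_0$ is the chemical potential.

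We use the expansion in the inverse range due to Hemmer and to Lebowitz, Stell and Baer [13]. For the excess free energy per particle it reads

$$
f=f_0+\frac{\rho\hat\varphi(0)}2-\frac{\varphi(0)}{2\ell^3}+\frac{TJ}{\rho\ell^3}+o(\ell^{-3}),\qquad
J=\frac1{4\pi^2}\int_0^\infty k^2\ln\left[1+\chi\hat\varphi(k)\right]dk . \tag{34}
$$

This expansion is established order by order in perturbation theory. In this subsection only, we take it and its termwise differentiability as given.

The second and third terms of $f$ do not contribute to the entropy, so

$$s=s_0-\frac{J+\partial J/\partial\ln T}{\rho\ell^3}+o(\ell^{-3}).$$

For large $A$ the logarithm in $J$ is asymptotically $[\ln(A\chi)-k^2]_+$, which gives $J\simeq(\ln A)^{5/2}/30\pi^2$. Each derivative of the logarithm with respect to $\ln\chi$ is bounded by a constant times $\min(1,A\chi e^{-k^2})$. The derivatives of $J$ are therefore only $O((\ln A)^{3/2})$. Taking $\ell\to\infty$ and then $A\to\infty$,

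$$
s=s_0-\frac\delta\rho\,[1+o(1)],\qquad \delta=\frac{(\ln A)^{5/2}}{30\pi^2\ell^3}, \tag{35}
$$

where the $o(1)$ term vanishes together with its derivatives.

Both $s_0$ and $c_{V,0}$ are annihilated by $D_0=\partial/\partial\ln\rho+(n/3)\,\partial/\partial\ln T$. Also, $\gamma-n/3=-D_0s/c_V$ exactly. To leading order we obtain

$$
\gamma=\frac n3-\frac{\delta}{\rho c_{V,0}},\qquad
D\gamma=\frac{\delta}{\rho c_{V,0}}>0,\qquad
q=\left(\frac{\partial\ln c_{V,0}}{\partial\ln T}\right)_\rho . \tag{36}
$$

The correlation is again nearly perfect. Indeed, $W-nU/3$ is a pair sum with the same long-range scaling as the tail. Its variance is a second derivative of Eq. (34) with respect to $\varphi$, and is thus $O(N\ell^{-3})$. Hence $R=1-O(\ell^{-3})$.

The sign rule is therefore reversed wherever the soft-sphere specific heat decreases on heating. This is its normal behavior, and Rosenfeld-Tarazona scaling [14] corresponds to $q\approx-2/5$. Equation (5) gives $\gamma_{C_V}-\gamma\simeq D\gamma>0$. Throughout the region, $\gamma$ increases with density and yet the $C_V$-contours are steeper than the adiabats.

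## VI. Discussion

### A. What strong correlation does not imply

No threshold on $R$ can guarantee the sign rule. Nor is it enough to require a divergent core, a monotonic $n^{(2)}$, or distance from the extrema of $\gamma$. In the LJ chain the estimate $\gamma=n^{(2)}(a)$ even becomes exact as $T\to0$. The rule nevertheless fails there, because it concerns the first correction to that estimate, which includes the diffusion term.

These findings are consistent with Eq. (2) and with the generalized isomorph theory [6], which allows either sign. For the systems treated here, Eqs. (15), (22), (31) and (36) supply the temperature derivative that this theory needs as input.

### B. Status of the results

The one-dimensional results are proved in the thermodynamic limit, and the Yukawa result in the stated order of limits. The fcc result is the leading term of the anharmonic expansion about the perfect crystal. The dense-liquid result rests on Eq. (34), and requires a tail much longer than the particle spacing.

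Nothing here conflicts with the simulations of Ref. [4]. We have not determined the sign of $q$ for the three-dimensional LJ liquid. Equation (23) suggests that the positive value observed there reflects close packing and the form of the potential, but this is an interpretation and not a proof.

## VII. Conclusion

The proposed link between the sign of $d\gamma/d\rho$ and the orientation of the $C_V$-contours is not a general property of Roskilde systems. It fails with $R\to1$ for the LJ chain, Eq. (19), for the Yukawa fluid, Eq. (31), and, given the long-range expansion, for dense soft spheres with a weak tail, Eq. (36). For chains and steep close-packed crystals at low temperature it is replaced by Eqs. (15), (16) and (22), which give the size of the effect as well as its sign. For a class of repulsive chains, Eq. (27) is a sign rule that holds in the entire phase diagram.

## Appendix A: Derivation of Eqs. (12) and (13)

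Write $v_j$ for the $j$th derivative of $v$. For $P$ near $-v'(a)$, the function $v(r)+Pr$ has a unique, nondegenerate global minimum at some $r_P$. Laplace's method applied to Eq. (9) gives

$$g=g_0+Tg_1+T^2g_2-\tfrac T2\ln(2\pi T)+O(T^3),$$

$$
g_0=v+Pr_P,\qquad g_1=\tfrac12\ln v_2,\qquad g_2=\frac{v_4}{8v_2^2}-\frac{5v_3^2}{24v_2^3},
$$

with all functions evaluated at $r_P$.

A smooth change of variable makes the exponent exactly quadratic near $r_P$, and the rest of the integral is exponentially small. Hence $g+\frac T2\ln T$ is a smooth function of $(P,T)$ up to $T=0$. Since $\partial_P^2g_0=-1/v_2\ne0$, the implicit function theorem gives the same smoothness for the Legendre transform $g-Pa$ as a function of $(a,T)$. This justifies termwise differentiation.

The Legendre transform replaces $g_0$ by $v(a)$ and $r_P$ by $a$. It also adds $-(\partial_Pg_1)^2/(2\partial_P^2g_0)=v_3^2/8v_2^3$ to the coefficient of $T^2$. Subtracting the ideal-gas value $-T\ln a-T$ gives

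$$
f=v(a)+T-\frac T2\ln(2\pi\theta)+T^2\left(\frac{v_4}{8v_2^2}-\frac{v_3^2}{12v_2^3}\right)+O(T^3). \tag{A1}
$$

This is the classical anharmonic free energy of a chain [15]. From Eq. (3) and its derivative,

$$\frac{av_3}{v_2}=-(\nu+2),\qquad \frac{a^2v_4}{v_2}=(\nu+2)(\nu+3)+\dot\nu .$$

The $T^2$ term of Eq. (A1) is therefore $T\theta B$, with $B$ as in Eq. (13). Taking $s=-\partial f/\partial T$ gives Eq. (12).

## Appendix B: Derivation of Eq. (21)

Write the displacements as $a\eta\,\mathbf u_i$. A bond $b$ from site $j$ to site $i$, with unit vector $\mathbf n_b$, has energy $\phi(\eta^{-1}\ln a+e_b+O(\eta))$, where $e_b=\mathbf n_b\cdot(\mathbf u_i-\mathbf u_j)$. Let $\phi_j$ be the derivatives of $\phi$ at $\eta^{-1}\ln a$, with $\phi_2>0$. The lattice is harmonically stable at $\eta=0$, so the $O(\eta)$ term changes each coefficient of the low-temperature expansion only by $O(\eta)$. We drop it.

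In the harmonic ensemble $\langle e_be_{b'}\rangle=(T/\phi_2)\Pi_{bb'}$, where $\Pi$ is the orthogonal projector onto the extensions that displacements can produce. There are three degrees of freedom and six equivalent bonds per particle, so $\Pi_{bb}=1/2$ in the infinite lattice.

Since $\sum_be_b=0$, the linear term and the reducible contraction of the cubic terms vanish. The quartic term at first order and the cubic term at second order [15] contribute to $f$

$$
6T^2\left[\frac{\phi_4}{32\phi_2^2}-\frac{\phi_3^2}{12\phi_2^3}\sum_{b'}\Pi_{bb'}^3\right].
$$

To leading order, $\theta=\eta^2T/\phi_2$, $\phi_3/\phi_2=-3\eta\nu$ and $\phi_4/\phi_2=9\eta^2(\nu^2+\dot\nu)$. The contribution is then $3T\theta B$, with $B$ as in Eq. (21) and

$$
\alpha=1-\frac83\sum_{b'}\Pi_{bb'}^3 . \tag{B1}
$$

To bound the sum, fix $b$ and let $\pi$ be the vector with components $\Pi_{bb'}$. Then $|\pi|^2=\pi_b=1/2$, so $\sum_{b'\ne b}\pi_{b'}^2=1/4$.

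Move the two ends of $b$ apart by one unit each. The resulting extensions $e^*$ are:

- $2$ on $b$ itself;
- $-1$ on the two collinear bonds;
- $+1/2$ on the eight bonds to the four common neighbors;
- $-1/2$ on eight further bonds, and zero elsewhere.

Thus $|e^*|^2=10$. Also $\pi\cdot e^*=2$, because $\Pi e^*=e^*$. The vector $z=\pi-e^*/5$ then has $|z|^2=1/10$ and $z_b=1/10$, so its part outside $b$ has norm $0.3$.

The vector $z$ is invariant under the lattice symmetries that preserve $b$. Inversion through the midpoint of $b$ moves every other bond, so $|z_{b'}|\le0.3/\sqrt2<0.213$ for $b'\neq b$. The eight bonds with $e^*=1/2$ are equivalent, so on them $\pi_{b'}\le0.1+0.3/\sqrt8<0.213$. On all remaining bonds $e^*\le0$. Hence $\pi_{b'}<0.213$ for every $b'\ne b$, and

$$\sum_{b'}\pi_{b'}^3\le\frac18+\frac{0.213}{4}<0.179 .$$

Equation (B1) now gives $\alpha>0.52$.

## Appendix C: The inequality used for Eq. (27)

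We use the classical zero-counting argument for Chebyshev systems [16]. Let $\mathcal V$ be the span of $1$, $r$ and $v$. Adding an element of $\mathcal V$ to a function $H$ changes $H''/v''$ only by a constant.

Suppose that $H''/v''$ is strictly increasing and that $H$ vanishes at $r_1<r_2<r_3$. By Rolle's theorem $H''$ has a zero. It is negative before that zero and positive after it. Then $H'$ first decreases and afterward increases, and it has exactly two zeros. Thus $H$ has no further zeros, and its signs on the four intervals are $-,+,-,+$.

The residual $F_\perp$ changes sign at least three times. Otherwise some nonzero element of $\mathcal V$ would have the same signs, namely a constant, a linear function, or a multiple of $v$ minus one of its chords. That would contradict orthogonality. Hence $F_\perp$ has exactly three zeros and the sign pattern above, and $F_\perp''$ vanishes somewhere.

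Because $v$ is strictly convex, some $Q\in\mathcal V$ agrees with $G$ at these three zeros. Then $G-Q$ has the same sign pattern as $F_\perp$, and

$$\langle GF_\perp\rangle=\langle(G-Q)F_\perp\rangle>0 .$$

## Appendix D: Convergence of Eq. (28) and its derivatives

Uniform bounds and determinant limits for mean-field partition functions with singular interactions are established in Refs. [17–19]. We also need derivatives with respect to the screening length, and therefore give a direct proof. It combines a high/low-frequency splitting, as in Ref. [19], with standard decoupling [20].

Scale the box to the unit torus, with positions $\tilde{\mathbf r}_i$ and wave vectors $\mathbf p\in2\pi\mathbb Z^3\setminus\{0\}$. Let $E$ denote the average over independent uniform positions, and define

$$
H_N[y]=\frac1N\sum_{i<j}\sum_{\mathbf p}y_pe^{i\mathbf p\cdot(\tilde{\mathbf r}_i-\tilde{\mathbf r}_j)},\qquad
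y_p=\frac{b}{p^2+z}+\frac{\omega}{(p^2+z)^2}.
$$

Then $Z_N=Ee^{-H_N[y]}$ at the physical point $(b,z,\omega)=(xL^2,L^2,0)$. At fixed $N$,

$$\frac{\partial}{\partial\ln T}=-b\,\partial_b,\qquad \frac{\partial}{\partial\ln\rho}=\tfrac13b\,\partial_b-\tfrac23z\,\partial_z .$$

The covariances of $U$ and $W$ are combinations of second derivatives of $\ln Z_N$ with respect to $b$ and $\omega$. It therefore suffices to show that $Z_N$ converges together with all derivatives in $(b,z,\omega)$.

*A uniform bound.* Let $Y_M$ be the function with Fourier coefficients $1/(p^2+M)$, $\mathbf p\ne0$. It has mean zero, and $Y_M\ge-1/M$ because the periodic Yukawa potential is positive. Also $\sigma_M^2\equiv\sum_{\mathbf p}(p^2+M)^{-2}\to0$ as $M\to\infty$. We claim that, for all $N$,

$$
E\exp\Big[-\frac cN\sum_{i<j}Y_M(\tilde{\mathbf r}_i-\tilde{\mathbf r}_j)\Big]\le2
\quad\text{if}\quad 0\le2c\le M,\quad 8c^2\sigma_M^2\le1 . \tag{D1}
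$$

Choose a subset $I$ of the particles uniformly at random. The pair sum is twice the mean, over $I$, of the sum over $i\in I$, $j\notin I$. By Jensen's inequality it is enough to bound, for each $I$, the average of

$$\prod_{j\notin I}e^{-2c\Phi(\tilde{\mathbf r}_j)/N},\qquad \Phi(\mathbf r)=\sum_{i\in I}Y_M(\mathbf r-\tilde{\mathbf r}_i).$$

We have $\int\Phi=0$ and $2c\Phi/N\ge-1$. Since $e^{-\lambda}\le1-\lambda+\lambda^2$ for $\lambda\ge-1$, averaging over the particles outside $I$ gives at most $\exp(4c^2N^{-1}\int\Phi^2)$.

Now $N^{-1}\int\Phi^2=\sum_{\mathbf p}|\zeta_{\mathbf p}|^2/(p^2+M)^2$, where $\zeta_{\mathbf p}=N^{-1/2}\sum_{i\in I}e^{i\mathbf p\cdot\tilde{\mathbf r}_i}$. The phases in this sum are independent and uniform, so $E|\zeta_{\mathbf p}|^{2j}\le j!$. A second use of Jensen's inequality, with weights $(p^2+M)^{-2}/\sigma_M^2$, bounds the average by

$$\sup_{\mathbf p}E\exp\left(4c^2\sigma_M^2|\zeta_{\mathbf p}|^2\right)\le\frac1{1-4c^2\sigma_M^2}\le2 .$$

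This proves Eq. (D1).

Fix $M>L^2$ so large that Eq. (D1) holds for $c\le4xL^2$. In a small complex neighborhood of the physical point,

$$\operatorname{Re}y_p=\frac{\operatorname{Re}b}{p^2+M}+h_p,\qquad
h_p=\operatorname{Re}\left[\frac{b(M-z)}{(p^2+z)(p^2+M)}+\frac{\omega}{(p^2+z)^2}\right],$$

with $0\le h_p\le C/p^4$. Put $\xi_{\mathbf p}=N^{-1/2}\sum_ie^{i\mathbf p\cdot\tilde{\mathbf r}_i}$. Then

$$H_N[h]=\tfrac12\sum_{\mathbf p}h_p\left(|\xi_{\mathbf p}|^2-1\right)\ge-\tfrac12\sum_{\mathbf p}h_p .$$

Together with Eq. (D1), this bounds $E|e^{-H_N[y]}|^2$ uniformly in $N$ and in the neighborhood. The functions $Z_N$ are therefore holomorphic and uniformly bounded there.

*The limits.* For real parameters, $EH_N[y]^2\le\frac12\sum y_p^2$. Truncating the sum over $\mathbf p$ thus makes an error that is small uniformly in $N$. By the central limit theorem, finitely many $\xi_{\mathbf p}$ converge to standard complex Gaussians, independent apart from $\xi_{-\mathbf p}=\bar\xi_{\mathbf p}$. The uniform second-moment bound turns convergence in distribution into convergence of the mean:

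$$
\ln Z_N\to-\frac12\sum_{\mathbf p}\left[\ln(1+y_p)-y_p\right]. \tag{D2}
$$

By Vitali's theorem, all derivatives converge as well. In particular, the thermal covariance of $H_N[y^{(1)}]$ and $H_N[y^{(2)}]$ tends to $\frac12\sum y^{(1)}_py^{(2)}_p/(1+y_p)^2$, as used for Eq. (32).

Finally, the right side of Eq. (D2) and each required derivative is a sum of smooth functions of $\mathbf k=\mathbf p/L$ that decay at least as fast as $k^{-4}$. After division by $L^3$, these Riemann sums converge to the corresponding integrals as $L\to\infty$.
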